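\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,textwidth=6.5in,textheight=9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fc}{\mathfrak{c}}
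\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\sfy}{\mathsf{y}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cpt}{\mathsf{cpt}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title[Cohomology of the universal centralizers]{Cohomology of the universal centralizers:\\ torsion primes and purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every complex semisimple group $G$, we compute the rational cohomology of the universal centralizer $J_G$, determine exactly the primes at which its integral cohomology has torsion, and give an explicit finite complex computing its integral homology. There are often fewer torsion primes than prime divisors of the order of the Weyl group: in types $B$ and $C$ the only one is $2$. The rational cohomology of $J_G$ is pure. We show that Jin's conjectural extension of this purity to Coulomb branches is false, both before and after resolution, already for the gauge group $SL_2\times SL_2$.
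\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected complex semisimple group of rank $n$, with maximal torus $T$, Weyl group $W$ and simple roots $\Pi$. The centralizers in $G$ of the points of a Kostant slice form a smooth affine symplectic variety $J_G$, the universal centralizer. It governs the symmetries of the Hitchin fibration \cite{Ngo}, and it is the Coulomb branch of the Langlands dual group with no matter \cite{BFM,BFN}. For $G=SL_m$ it is the space of strongly centered monopoles of charge $m$.

Jin \cite[Theorem 1.1]{Jin} proved that $J_G$ is rationally acyclic when $G$ is adjoint. The same paper treats the groups whose proper Levi subgroups all have connected center. It counts the points of $J_G$ over finite fields in general, and announces purity for all $G$ in a sequel \cite{Jin2}, which to our knowledge has not appeared. For $SL_m$ the rational cohomology was found by Segal--Selby \cite{SS} (see also \cite{FW}), and for $GL_m$ the mod $p$ homology was found by Cohen--Cohen--Mann--Milgram \cite{CCMM}. For the group--group version of the universal centralizer, which is a different variety, see \cite{JY}.

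Our main result removes the hypothesis on $G$ from Jin's theorem and finds the exact range of coefficients in which the answer holds. Given a character $\psi$ of the center $Z(G)$, extend it to a character $\sum_{\alpha\in\Pi}c_\alpha\alpha$ of $T$, where $c_\alpha\in\bQ$, and set
\[
S_\psi=\{\alpha\in\Pi: c_\alpha\notin\bZ\}.
\]
This set does not depend on the extension.

\begin{thm}\label{thm: main}
Let $G$ be any connected complex semisimple group.
\begin{itemize}
\item[(i)] Each character $\psi$ of $Z(G)$ occurs exactly once in $H^*(J_G,\bC)$, in degree $2|S_\psi|$. The rational cohomology is spanned by classes of algebraic cycles, so it is pure of Tate type.
\item[(ii)] For a prime $p$, the group $H^*(J_G,\bZ)$ has $p$-torsion if and only if $p$ divides $|\pi_1(G)|$ or $p$ is listed below for some simple factor of $G$.
\[
\begin{array}{c|c|c|c|c}
A_r & B_r,\ C_r\ (r\geq 2) & D_r\ (r\geq 4) & G_2,\ F_4,\ E_7 & E_6,\ E_8\\ \hline
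p\leq r & 2 & p\mid r(r-1) & 2,\ 3 & 2,\ 3,\ 5
\end{array}
\]
\end{itemize}
\end{thm}

For example, $J_{SO_{2n+1}}$ and $J_{PSp_{2n}}$ are acyclic over $\bZ[1/2]$ for all $n$, and $J_{E_8}$ has no $7$-torsion. By contrast, Gritschacher--Hone \cite{GH} showed that every prime divisor of $|W|$ occurs for spaces of commuting tuples in compact Lie groups. The Betti numbers in (i) are the ones that Jin's point count predicts under the assumption of purity.

We do not have a closed formula for all the torsion subgroups. They are, however, determined by the following complex. Triangulate the maximal compact torus $T_\cpt$ in a $W$-invariant way so that the kernel of each root is a subcomplex; an iterated barycentric subdivision of the alcoves will do. Order $\Pi$. For $S\subset\Pi$, let $W_S$ be the parabolic subgroup and put $D_S=T_\cpt\cap\bigcup_{\alpha\in S}\ker\alpha$.

\begin{thm}\label{thm: complex}
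For every connected semisimple $G$, $H_*(J_G,\bZ)$ is the homology of the total complex of
\[
\mathsf K_{s,j}=\bigoplus_{S\subset\Pi,\ |S|=s}C_j(T_\cpt,D_S;\bZ).
\]
One differential is the simplicial boundary. The component of the other from $S$ to $S-\{\alpha\}$ is
\begin{equation}\label{eq: differential}
c\longmapsto(-1)^{|\{\beta\in S:\,\beta<\alpha\}|}\sum_{w\in W_S,\ w(S-\{\alpha\})>0}\det(w)\,w^{-1}c .
\end{equation}
\end{thm}

The argument of \cite{Jin} is an induction on the rank along the Bruhat decomposition. We work instead with the integrable system $J_G\to\ft/W$ and split the homology of its fibers under $Z(G)$, in the spirit of Ng\^o's endoscopic decomposition \cite{Ngo}. Each piece turns out to be a sheaf of invariants of a finite linear group. This gives Theorem \ref{thm: main} (i) and most of the vanishing in (ii). Torsion is detected by the homology of braid groups and by Smith theory for the canonical $\bC^\times$-action.

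Jin conjectured \cite[Conjecture 1.2]{Jin} that purity holds for all (resolved) Coulomb branches $\cM_C(H,\mathbf N)$ of \cite{BFN} with $H$ connected and semisimple. One example disproves both readings of the conjecture.

\begin{thm}\label{thm: Coulomb}
The Coulomb branch $\cM=\cM_C(SL_2\times SL_2,\bC^2\otimes\bC^2)$ is a rational homology manifold and has a symplectic resolution. Its only nonzero rational cohomology groups are
\[
H^0(\cM,\bQ)=\bQ,\qquad H^3(\cM,\bQ)=\bQ(-2).
\]
The latter group, of weight $4$, injects into $H^3$ of every resolution. Hence neither $\cM$ nor any resolution of $\cM$ has pure cohomology.
\end{thm}

\section{Preliminaries}

\subsection{Set-up}
Let $\ft\subset\fg$ be the Lie algebras of $T\subset G$, let $B$ be the Borel subgroup defining $\Pi$, and let $\Phi$ be the set of roots. Write $Z=Z(G)$, $Y=X_\bullet(T)\subset\ft$, and $\pi:\ft\to\fc=\ft/W$. For $S\subset\Pi$, let $L_S$ be the standard Levi subgroup, $\Phi_S$ its roots, and $w_S$ the longest element of $W_S$.

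For $x\in\ft$, let $\Phi_x$ be the set of roots vanishing at $x$, and put $Z_x=\bigcap_{\alpha\in\Phi_x}\ker\alpha\subset T$. Every $\Phi_x$ is $W$-conjugate to some $\Phi_S$, and its Weyl group is the stabilizer $W_x$. The identity component $(Z_x)_0$ has cocharacter lattice $Y^{W_x}$. Levi subgroups of $G_\ad$ have connected center, so $Z\to\pi_0(Z_x)$ is onto.

All sheaves are taken in the classical topology. The coefficient ring $k$ is always a principal ideal domain contained in $\bC$.

\subsection{Review of the geometry of $J_G$}
References for this subsection are \cite[\S2.1 and \S2.4]{Ngo} and \cite[\S2.2]{Jin}.

\subsubsection{The group scheme and its $\bC^\times$-action}
Let $\{e,f,2\delta^\vee\}$ be a principal $\mathfrak{sl}_2$-triple, where $\delta^\vee$ is the sum of the fundamental coweights, and let $\cS=f+\ker\ad_e\cong\fc$. Then
\[
\chi:J_G=\{(g,\xi)\in G\times\cS:\Ad_g\xi=\xi\}\longrightarrow\fc
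\]
is a smooth commutative group scheme of relative dimension $n$. Its fiber $J_a$ is canonically the centralizer of any regular element of $\fg$ over $a$. The center $Z$ acts freely by translation, and $J_{G/Z'}=J_G/Z'$ for $Z'\subset Z$.

Regard $\delta^\vee$ as a cocharacter of $G_\ad$, and let $s\in\bC^\times$ act by
\[
s\cdot(g,\xi)=(\Ad_{\delta^\vee(s)}g,\ s\,\Ad_{\delta^\vee(s)}\xi).
\]
This is the square root of the action used in \cite{Jin}. It respects the group law and covers the action on $\fc$ induced by scaling $\ft$. Its fixed locus is $Z\times\{f\}$.

\subsubsection{Comparison with the torus}
There is a $W$-equivariant homomorphism $\rho:\ft\times_\fc J_G\to\ft\times T$ over $\ft$ \cite[Proposition 2.4.2]{Ngo}. To describe it at $x$, choose a regular element of $\mathrm{Lie}\,B$ with semisimple part $x$. Its centralizer lies in $B$ and is the product of $Z_x$ and a vector group, and $\rho_x:J_{\pi(x)}\to T$ is the projection onto $Z_x$. We have
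\begin{equation}\label{eq: rho}
\rho_{wx}=w\circ\rho_x,\qquad \rho_{sx}(s\cdot g)=\rho_x(g),\qquad \rho_x|_Z=\mathrm{id}.
\end{equation}

\subsubsection{Homology along the fibers}
For a submersion $q$, the complex $q_!q^!k$ commutes with base change and its stalks compute the homology of the fibers. A map between submersions over the same base induces a map of these complexes, which is the push-forward in homology on stalks.

Put $\cK=\chi_!\chi^!k=\chi_!k[2n]$, and let $\cH_i$ be its cohomology sheaf in degree $-i$. Via $\rho_x$, the stalk of $\cH_i$ at $\pi(x)$ is $H_i(Z_x,k)$. Poincar\'e duality gives $H_j(J_G,k)=H_c^{2n-j}(\fc,\cK)$, so there is a $Z$-equivariant spectral sequence
\begin{equation}\label{eq: ss}
E_2^{a,-i}=H^a_c(\fc,\cH_i)\ \Longrightarrow\ H_{2n-a+i}(J_G,k).
\end{equation}

\subsection{Sheaves of invariants}
Let a finite group $\Gamma$ act linearly on a complex vector space $V$, with quotient map $q:V\to V/\Gamma$. For a $k[\Gamma]$-module $M$ that is free of finite rank over $k$, put
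\[
\cF_\Gamma(M)=(q_*\underline M)^\Gamma,\qquad \sfH_\Gamma^*(M)=H^*_c(V/\Gamma,\cF_\Gamma(M)).
\]
The stalk of $\cF_\Gamma(M)$ at $q(x)$ is $M^{\Gamma_x}$.

\begin{lemma}\label{lem: formal}
\begin{itemize}
\item[(i)] For $\Gamma'\subset\Gamma$ we have $\sfH^*_\Gamma(\Ind_{\Gamma'}^\Gamma M')=\sfH^*_{\Gamma'}(M')$. If $[\Gamma:\Gamma']\in k^\times$, then $\sfH^*_\Gamma(M)$ is a direct summand of $\sfH^*_{\Gamma'}(M)$.
\item[(ii)] For a product action, $\sfH^*_{\Gamma_1\times\Gamma_2}(M_1\boxtimes M_2)$ vanishes if one of the $\sfH^*_{\Gamma_j}(M_j)$ does.
\item[(iii)] If $M$ is projective, for instance if $|\Gamma|\in k^\times$, then $\sfH^*_\Gamma(M)$ is concentrated in degree $2\dim V$ and is free of the same rank as $M^\Gamma$.
\item[(iv)] If $2\in k^\times$ and some element of $\Gamma$ acts by $-1$ on both $V$ and $M$, then $\sfH^*_\Gamma(M)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
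(i) The sheaf $\cF_\Gamma(\Ind M')$ is the direct image of $\cF_{\Gamma'}(M')$ under the finite map $V/\Gamma'\to V/\Gamma$. If the index is invertible, then $M$ is a summand of $\Ind_{\Gamma'}^\Gamma M$.

(ii) The sheaf is an external product of sheaves with free stalks, so the K\"unneth formula applies.

(iii) By (i), $\sfH^*_\Gamma(M)$ is a summand of a sum of copies of $H^*_c(V,k)$. After tensoring with $\bC$ it becomes $(H^*_c(V,\bC)\otimes M)^\Gamma$, and $\Gamma$ preserves the orientation of $V$.

(iv) Scaling $V$ defines an action of $\bC^\times$ on the pair $(V/\Gamma,\cF_\Gamma(M))$. It is trivial on cohomology because $\bC^\times$ is connected. But $-1\in\bC^\times$ acts trivially on the space and by $-1$ on the sheaf.
\end{proof}

Let $\Conf_r$ denote the space of unordered configurations of $r$ distinct points, and let $\Br_r=\pi_1(\Conf_r(\bC))$ be the braid group. The group $W(B_r)$ acts on $\bC^r$ by signed permutations. Let $\epsilon$ be its character given by the product of the signs.

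\begin{lemma}\label{lem: B}
Let $\Gamma=W(B_r)$ with $r\geq1$, and assume $2\in k^\times$. Then
\[
\sfH^*_\Gamma(\epsilon)=0,\qquad \sfH^*_\Gamma(\det)=0,\qquad \sfH^a_\Gamma(\epsilon\det)\cong H_{2r-a}(\Br_r,k_{\sgn}).
\]
\end{lemma}

\begin{proof}
Identify $\bC^r/\Gamma$ with $\mathrm{Sym}^r\bC$ by $y_j=x_j^2$. Each of the three sheaves is the extension by zero of a rank one local system. These local systems live on $\mathrm{Sym}^r\bC^\times$, $\Conf_r(\bC^\times)$ and $\Conf_r(\bC)$, and have the monodromy of
\[
\textstyle\sqrt{\prod_j y_j},\qquad \sqrt{\prod_j y_j}\cdot\prod_{i<j}(y_i-y_j),\qquad \prod_{i<j}(y_i-y_j),
\]
respectively. The third assertion is now Poincar\'e duality on the aspherical manifold $\Conf_r(\bC)$. The first holds because $\prod y_j$ is the projection $\mathrm{Sym}^r\bC^\times\cong\bC^{r-1}\times\bC^\times\to\bC^\times$, and the local system with monodromy $-1$ on a circle is acyclic over $k$.

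For the second, map $\Conf_r(\bC^\times)$ to $\mathrm{Sym}^r\bR_{>0}$ by absolute values. It suffices to show that the compactly supported cohomology of each fiber vanishes. A fiber is a product of manifolds $\Conf_m(S^1)$ with $m\geq1$. Multiplying the points makes $\Conf_m(S^1)$ a bundle of open simplices over $S^1$, and its fundamental group is generated by the rotation of a regular $m$-gon through $2\pi/m$. Along this loop, the orientation of $\Conf_m(S^1)$ and the function $\prod(y_i-y_j)$ both change by the sign of an $m$-cycle, while $\sqrt{\prod y_j}$ changes by $-1$. So Poincar\'e duality again reduces us to a circle with monodromy $-1$.
\end{proof}

\subsection{The Levi subgroup of a central character}\label{subsec: Levi}
For a character $\psi$ of $Z$, put
\[
\fz_\psi=\{x\in\ft:\alpha(x)=0\text{ for all }\alpha\in S_\psi\},\qquad Y_\psi=Y\cap\fz_\psi .
\]
Let $\Gamma_\psi\subset GL(\fz_\psi)$ be the image of the stabilizer of $\fz_\psi$ in $W$. For $\psi=1$ these are $\ft$, $Y$ and $W$. For almost simple $G$ and $\psi\neq1$, the tables of \cite{Bourbaki} give the following sets $S_\psi$, in the numbering used there.
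\[
\begin{array}{l|l}
A_n,\ \psi\text{ of order }d & \{j: d\nmid j\}\\
B_n & \{j: j\text{ odd}\}\\
C_n & \{n\}\\
D_n,\ \text{vector} & \{n-1,n\}\\
D_n,\ \text{half-spin},\ n\text{ odd} & \{1,3,\dots,n-2\}\cup\{n-1,n\}\\
D_n,\ \text{half-spin},\ n\text{ even} & \{1,3,\dots,n-3\}\text{ and one of }n-1,\ n\\
E_6 & \{1,3,5,6\}\\
E_7 & \{2,5,7\}
\end{array}
\]
The subgroups $L_{S_\psi}$ are familiar as cuspidal Levi subgroups (cf.\ \cite{Bonnafe}). We include a proof of the properties that we need.

\begin{lemma}\label{lem: Levi}
\begin{itemize}
\item[(i)] The character $\psi$ is trivial on $Z\cap(Z_x)_0$ if and only if $x\in W\fz_\psi$.
\item[(ii)] The finite map $\iota:\fz_\psi/\Gamma_\psi\to\fc$ is injective.
\item[(iii)] For $x\in\fz_\psi$, the invariants of $(\Gamma_\psi)_x$ in $\Lambda^i\fz_\psi$ are $\Lambda^i(\ft^{W_x})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda\in X^\bullet(T)$ extend $\psi$. Then $\psi$ is trivial on $Z\cap(Z_x)_0$ exactly when $\lambda\in\bZ\Phi+\bQ\Phi_x$. This condition persists when $\Phi_x$ is enlarged, and it is $W$-invariant because $w\lambda-\lambda\in\bZ\Phi$. For $\Phi_x=\Phi_S$ it says that $S\supset S_\psi$. This proves (i). Comparing ranks, we also get
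\begin{equation}\label{eq: rigid}
w\Phi_{S_\psi}=\Phi_{S'}\text{ for some }w\in W\quad\Longrightarrow\quad S'=S_\psi .
\end{equation}

We claim that $W_x$ acts transitively on the $W$-translates of $\fz_\psi$ containing $x$. We may assume $\Phi_x=\Phi_S$. If $x\in w\fz_\psi$, then $w\Phi_{S_\psi}$ is a Levi subsystem of $\Phi_S$. So it is $W_S$-conjugate to some $\Phi_{S'}$, and \eqref{eq: rigid} proves the claim. Now suppose that $x$ and $wx$ lie in $\fz_\psi$. Then $w^{-1}\fz_\psi=w'\fz_\psi$ for some $w'\in W_x$, and $ww'$ stabilizes $\fz_\psi$ and takes $x$ to $wx$. This proves (ii).

In (iii), we may therefore assume $\Phi_x=\Phi_S$ with $S\supset S_\psi$. Clearly $\Lambda^i(\ft^{W_x})$ is invariant. Let $\alpha\in S-S_\psi$ and $S'=S_\psi\cup\{\alpha\}$. The permutation $-w_{S'}$ of $S'$ preserves $S_\psi$ by \eqref{eq: rigid}, so it fixes $\alpha$. Hence $w_{S'}\in W_x$ acts on $\fz_\psi$ as a reflection with mirror $\fz_\psi\cap\ker\alpha$. The invariants of a reflection in an exterior power are the exterior power of its mirror. Exterior powers commute with intersections of subspaces, and these mirrors intersect in $\ft^{W_x}$.
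\end{proof}

\subsection{Braid groups and rational functions}\label{subsec: braid}
For a prime $p$, consider the bigraded vector space
\[
\mathsf A=\Lambda[\sfx_0,\sfx_1,\dots]\otimes\bF_p[\sfy_1,\sfy_2,\dots],\qquad \deg\sfx_j=2p^j-1,\quad\deg\sfy_j=2p^j-2,
\]
where $\sfx_j$ and $\sfy_j$ have weight $p^j$. Additively, this is $H_*(\Omega^2S^3,\bF_p)$, also for $p=2$. Let $\Rat_m$ be the space of pairs $(P,Q)$ with $Q\in\bC[z]$ monic of degree $m$ and $P\in(\bC[z]/Q)^\times$. We use two classical results.
\begin{itemize}
\item[(a)] (F.~Cohen \cite[Chapter III]{CLM}) $H_{j-m}(\Br_m,(\bF_p)_\sgn)$ is the part of $\mathsf A$ of degree $j$ and weight $m$. In particular, $H_*(\Br_m,(\bF_p)_\sgn)\neq0$ if and only if $m\equiv0,1\pmod p$.
\item[(b)] (\cite{CCMM}) $H_*(\Rat_m,\bF_p)$ is the part of $\mathsf A$ of weight at most $m$.
\end{itemize}

\section{Proof of the main results and some direct consequences}

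Suppose that $k$ contains $1/|Z|$ and the values of all characters of $Z$. Then \eqref{eq: ss} is the direct sum of its isotypic parts, which we mark by a subscript $\psi$.

\begin{prop}\label{prop: sheaves}
For such $k$, we have $\cH_{i,\psi}\cong\iota_*\cF_{\Gamma_\psi}(\Lambda^iY_\psi\otimes k)$. Hence there is a spectral sequence
\begin{equation}\label{eq: ss psi}
E_2^{a,-i}=\sfH^a_{\Gamma_\psi}(\Lambda^iY_\psi\otimes k)\ \Longrightarrow\ H_{2n-a+i}(J_G,k)_\psi .
\end{equation}
\end{prop}

\begin{proof}
We have $H_i(Z_x,k)=k[\pi_0(Z_x)]\otimes\Lambda^i(Y^{W_x})$ and $\pi_0(Z_x)=Z/(Z\cap(Z_x)_0)$. By Lemma \ref{lem: Levi} (i), the $\psi$-part vanishes unless $x\in W\fz_\psi$. In that case the idempotent of $\psi$ identifies it with $\Lambda^i(Y^{W_x})\otimes k$. So $\cH_{i,\psi}$ is supported on the image of $\iota$, which is a closed topological embedding by Lemma \ref{lem: Levi} (ii).

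Over $\fz_\psi$, the homomorphism $\rho$ takes values in $Z(L_{S_\psi})$. It therefore induces a map from $(\pi^*\cH_{i,\psi})|_{\fz_\psi}$ to the constant sheaf with stalk $H_i(Z(L_{S_\psi}),k)_\psi=\Lambda^iY_\psi\otimes k$. This map is equivariant for the stabilizer of $\fz_\psi$ in $W$. So is the last identification, since $W$ fixes $Z$ pointwise. We obtain a map $\iota^*\cH_{i,\psi}\to\cF_{\Gamma_\psi}(\Lambda^iY_\psi\otimes k)$, whose stalk at $x$ is the inclusion
\[
\Lambda^i(Y^{W_x})\otimes k\hookrightarrow(\Lambda^iY_\psi\otimes k)^{(\Gamma_\psi)_x}.
\]
Both sides are saturated in $\Lambda^iY_\psi\otimes k$, and they have the same rank by Lemma \ref{lem: Levi} (iii). Hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} (i)]
Lemma \ref{lem: Levi} (iii) at $x=0$ shows that $(\Lambda^i\fz_\psi)^{\Gamma_\psi}=0$ for $i>0$. If $|\Gamma_\psi|\in k^\times$, then by Lemma \ref{lem: formal} (iii) the only nonzero term of \eqref{eq: ss psi} is one copy of $k$, at $i=0$ and $a=2(n-|S_\psi|)$. Thus
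\begin{equation}\label{eq: invertible}
|\Gamma_\psi|\in k^\times\quad\Longrightarrow\quad H_*(J_G,k)_\psi\cong k,\ \text{in degree }2|S_\psi|.
\end{equation}
Taking $k=\bC$ and noting that $S_{\psi^{-1}}=S_\psi$ gives the first assertion.

The $Z$-stable closed subvariety $J_\psi=\chi^{-1}(\pi(\fz_\psi))$ has pure codimension $s=|S_\psi|$. Over the complement of $\pi(\fz_\psi)$, the sheaves $\cH_{i,\psi^{\pm1}}$ vanish. So $\psi$ does not occur in $H^*(J_G-J_\psi,\bC)$. Hence the $\psi$-part of $H^{2s}(J_G,\bC)$ comes from $H^{2s}_{J_\psi}(J_G,\bC)$, which is spanned by the classes of the components of $J_\psi$. Cycle classes therefore span the cohomology over $\bC$, and so over $\bQ$.
\end{proof}

To detect torsion we study the fixed locus $F=(J_G)^{\mu_p}$ of $\mu_p\subset\bC^\times$. It is a smooth group scheme over the affine space $\fc^{\mu_p}$. Let $\zeta$ generate $\mu_p$, and suppose that $wx=\zeta x$ for some $w\in W$ and $x\in\ft$. Then $\pi(x)\in\fc^{\mu_p}$. By \eqref{eq: rho}, $\zeta$ acts on the factor $Z_x$ of $J_{\pi(x)}$ by $w^{-1}$. Hence
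\begin{equation}\label{eq: fixed fiber}
F_{\pi(x)}\cong(Z_x)^w\times(\text{a vector group}).
\end{equation}

\begin{lemma}\label{lem: Smith}
The group $H^*(J_G,\bZ)$ has $p$-torsion in each of the following cases:
\begin{itemize}
\item[(i)] $F$ has nonzero rational cohomology in some odd degree;
\item[(ii)] some $w\in W$ has a regular eigenvector with eigenvalue $\zeta$, and $|\pi_0(T^w)|>|Z|$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that there is no $p$-torsion, and write $\mathsf e$ for the Euler characteristic. Theorem \ref{thm: main} (i) and the Smith--Floyd inequality \cite[Chapter III]{Bredon} give
\[
|Z|=\dim H^*(J_G,\bF_p)\geq\dim H^*(F,\bF_p)\geq\dim H^*(F,\bQ)\geq\mathsf e(F)=\mathsf e(F^{\bC^\times})=|Z|.
\]
So $H^{\mathrm{odd}}(F,\bQ)=0$, which excludes (i). It follows that each component of $F$ has positive Euler characteristic, and therefore contains a $\bC^\times$-fixed point $(z,f)$.

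Let $F^\circ\subset F$ be the union of the identity components of the fibers, which is Zariski open. The open set $Z\cdot F^\circ$ meets every component of the smooth variety $F$, so it is dense. Its complement is a union of components of fibers. By dimension, this complement does not dominate $\fc^{\mu_p}$. Thus a general fiber of $F$ has at most $|Z|$ components.

Now let $x$ be a regular $\zeta$-eigenvector of $w$. The map $\pi$ is a local isomorphism at $x$, and it intertwines $\zeta w^{-1}$ on $\ft$ with $\zeta$ on $\fc$. So the images of the regular $\zeta$-eigenvectors of $w$ cover a neighborhood of $\pi(x)$ in $\fc^{\mu_p}$. By \eqref{eq: fixed fiber}, each fiber there has $|\pi_0(T^w)|$ components. This excludes (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} (ii)]
We may work with homology. The map $J_{G_{sc}}\to J_G$ is a connected Galois cover with group $\pi_1(G)$. So $H_1(J_G,\bZ)$, which is finite by (i), surjects onto $\pi_1(G)$. This settles the primes dividing $|\pi_1(G)|$.

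Let $p\nmid|\pi_1(G)|$, and let $G'$ be the quotient of $G_{sc}$ by the prime-to-$p$ part of its center. By transfer, there are inclusions of direct summands
\[
H_*(J_{G'},\bZ_{(p)})\subset H_*(J_G,\bZ_{(p)})\subset H_*(J_{G_{sc}},\bZ_{(p)}).
\]
Both $G'$ and $G_{sc}$ are products of almost simple groups. By the K\"unneth formula, it suffices to prove two statements for $G$ almost simple and simply connected:
\begin{itemize}
\item[(I)] if $p$ is not in the table, then $J_G$ has no $p$-torsion;
\item[(II)] if $p$ is in the table, then $J_{G'}$ has $p$-torsion.
\end{itemize}
When $p\nmid|Z|$, we take for $k$ the localization of $\bZ[\mu_{|Z|}]$ at a prime over $p$. It is faithfully flat over $\bZ_{(p)}$. Since $|Z|$ divides $|W|$, \eqref{eq: invertible} proves (I) for all $p\nmid|W|$.

\smallskip
\emph{Step 1: type $A$.} Let $G=SL_m$, and let $\tau$ generate $Z$. The centralizer in $GL_m$ of the companion matrix of $Q$ is $(\bC[z]/Q)^\times$. Hence $\Rat_m\cong\bC\times(J_G\times^Z\bC^\times)$, which is homotopy equivalent to the mapping torus of $\tau$. Put $c_j=\dim H_j(J_G,\bF_p)^\tau$. By the Wang sequence, the mod $p$ Poincar\'e polynomial of $\Rat_m$ is $(1+t)\sum c_jt^j$. We compare this with \S\ref{subsec: braid} (b).

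If $m=p$, the monomials of weight at most $m$ are $1,\sfx_0,\sfy_1,\sfx_1$. So $\sum c_jt^j=1+t^{2p-2}$. As $\tau$ has order $p$, it has a nonzero fixed vector in every nonzero $H_j(J_G,\bF_p)$. So the mod $p$ homology of $J_G$ lies in even degrees, which gives (I).

If $m>p$, then all monomials of degree at most $2p-1$, namely $1,\sfx_0,\sfy_1,\sfx_1,\sfx_0\sfy_1$, have weight at most $m$. So $c_{2p-1}=1$, and hence $H_{2p-1}(J_{G'},\bF_p)\neq0$. The rational homology lies in even degrees, so (II) follows.

\smallskip
\emph{Step 2: types $B,C,D$ with $p$ odd.} In the standard coordinates we have $Y\otimes k=k^n$. By \S\ref{subsec: Levi}, $\fz_\psi$ consists either of the vectors $(x_1,\dots,x_r,0,\dots,0)$ or of the vectors $(x_1,x_1,\dots,x_r,x_r,0,\dots,0)$, for some $r$. (For one half-spin character in even rank, the sign of the last coordinate is changed.) For the vector character of $D_n$ there are two zeros. It follows that $(\Gamma_\psi,Y_\psi\otimes k)$ is $W(B_r)$ with its standard module $k^r$, except when $\psi=1$ in type $D$. Now
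\[
\Lambda^ik^r=\Ind_{W(B_i)\times W(B_{r-i})}^{W(B_r)}(\det\boxtimes1).
\]
By Lemma \ref{lem: B} and Lemma \ref{lem: formal} (i) and (ii), the rows $i>0$ of \eqref{eq: ss psi} vanish. The row $i=0$ is $H^*_c(\bA^r,k)$. So $H_*(J_G,k)_\psi$ is free.

Now let $\psi=1$ in type $D_n$. Inducing $\Lambda^ik^n$ from $W$ to $W(B_n)$ gives
\[
\Lambda^ik^n\ \oplus\ \Ind_{W(B_i)\times W(B_{n-i})}^{W(B_n)}(\epsilon\det\boxtimes\,\epsilon).
\]
By the same lemmas, the rows $0<i<n$ vanish and the row $i=n$ is $\sfH^*_{W(B_n)}(\epsilon\det)$. The row $i=0$ is $H^*_c(\fc,k)$, which supports no differential and contributes only $H_0$. Therefore
\begin{equation}\label{eq: D}
\widetilde H_j(J_{G_\ad},k)\cong H_{j-n}(\Br_n,k_\sgn).
\end{equation}
These are torsion modules by part (i). By \S\ref{subsec: braid} (a), they all vanish if and only if $p\nmid n(n-1)$. This proves (I) and (II).

\smallskip
\emph{Step 3: the remaining cases of} (I). These are $(E_7,p=5)$, $(E_7,p=7)$ and $(E_8,p=7)$. For $\psi\neq1$ in type $E_7$ we have $\Gamma_\psi\cong W(F_4)$ \cite{Howlett}. Its order is $1152$, so \eqref{eq: invertible} applies.

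Let $\psi=1$. The extended Dynkin diagram provides a subsystem $A_p+\Phi''$ of full rank, namely $A_5+A_2$, $A_7$ and $A_7+A_1$ in the three cases. Its Weyl group $W'=\mathfrak S_{p+1}\times W''$ has index prime to $p$, because $p^2\nmid|W|$. The order of $W''$ and the discriminant of the subsystem ($18$, $8$ and $16$) are also prime to $p$. So $Y\otimes k=M'\oplus M''$, where the summands are spanned by the coroots of $A_p$ and of $\Phi''$.

For $b>0$, the module $\Lambda^bM''$ is projective over $k[W'']$ and has no invariants. A $p$-cycle permutes the basis $\{e_j-e_{p+1}\}_{j\leq p}$ of $M'$ cyclically. So for $0<a<p$, the module $\Lambda^aM'$ is free over a Sylow $p$-subgroup, and hence projective over $k[\mathfrak S_{p+1}]$. It has no invariants either. By Lemma \ref{lem: formal} (ii) and (iii), $\sfH^*_{W'}(\Lambda^iY\otimes k)=0$ unless $i\in\{0,p\}$. The same then holds for $W$, by Lemma \ref{lem: formal} (i). The row $i=p$ vanishes by Lemma \ref{lem: formal} (iv), since $-1\in W$ and $p$ is odd. Only $H_c^*(\fc,k)$ remains, and (I) follows.

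\smallskip
\emph{Step 4: the remaining cases of} (II). We apply Lemma \ref{lem: Smith} to $G'$, so $T$, $Y$ and $Z$ now refer to $G'$.

Let $p=2$, outside type $A$. The longest element $w_0$ negates the regular vector $\delta^\vee$. The simple coroots form a basis of $Y\otimes\bZ_{(2)}$ that is permuted by $-w_0$. Hence $|\pi_0(T^{w_0})|=2^r$, where $r$ is the number of simple roots fixed by $-w_0$. We have $r=n-2$ for $D_n$ with $n$ odd, $r=4$ for $E_6$, and $r=n$ otherwise. In all cases $2^r>|Z|$.

Let $p=3$ in type $G_2$, $F_4$, $E_6$ or $E_8$, or let $p=5$ in type $E_8$. Then $p$ divides the Coxeter number $h$ and divides no exponent. Let $w$ be the $(h/p)$-th power of a Coxeter element. It has a regular eigenvector, and all its eigenvalues are primitive $p$-th roots of unity. So $|T^w|=\det(1-w)=p^{n/(p-1)}>|Z|$.

Let $p=3$ in type $E_7$, and take the element $w\in W(E_6)\subset W$ just used. Its $\zeta$-eigenspace and the conjugate eigenspace together span the Cartan subalgebra of $E_6$. No root of $E_7$ is orthogonal to $E_6$, so $w$ has a regular $\zeta$-eigenvector. The group $T^w$ has dimension one and contains the fixed points $(\bZ/3)^3$ of $w$ in the maximal torus of $E_6$. So $|\pi_0(T^w)|\geq9>|Z|$.

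Finally, let $p=5$ in type $E_6$, so that $G'$ is adjoint. The degrees of $W$ are $2,5,6,8,9,12$. Thus $\fc^{\mu_5}$ is a line on which $\bC^\times$ acts with weight $5$. Let $w$ be a Coxeter element of a standard subsystem $A_4$, and let $x$ be a $\zeta$-eigenvector of $w$. Since $\mu_5$ acts trivially on $F$, the complement of the fiber $F_0$ over the origin is
\[
F-F_0\cong(\bC^\times/\mu_5)\times F_{\pi(x)}.
\]
A root vanishing on $\bC x$ vanishes on its Galois conjugates, so $\Phi_x$ consists of the roots orthogonal to $A_4$. These form a system $A_1$. Hence $(Z_x)^w$ has dimension $6-4-1=1$, and $b_1(F-F_0)\geq2$ by \eqref{eq: fixed fiber}. The smooth divisor $F_0$ is a vector group, so it is connected. The Gysin sequence gives $b_1(F)\geq1$, and Lemma \ref{lem: Smith} (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: complex}]
We use twice the principle behind cellular homology: if a complex has a finite filtration whose $j$-th graded piece has homology only in degree $j$, then it is naturally quasi-isomorphic to the complex formed by these homology objects.

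Take $k=\bZ$. Let $N_j\subset T_\cpt$ be the open star of the $j$-skeleton in the barycentric subdivision. It is $W$-invariant. For every subcomplex $A$, the set $N_j\cap A$ deformation retracts onto the $j$-skeleton of $A$. Let $J^{(j)}\subset J_G$ be the open set where the compact part of $\rho_x(g)$ lies in $N_j$. By \eqref{eq: rho}, this condition does not depend on the choice of $x$ over $\chi(g)$. The sets $J^{(j)}$ filter $\cK$. The $j$-th graded piece has stalk $C_j(Z_x\cap T_\cpt)$ at $\pi(x)$, placed in homological degree $j$. So $\cK$ is quasi-isomorphic to a complex of sheaves $\cC_\bullet$. The map $\rho$ respects the filtrations, and it identifies $\cC_\bullet$ with the subcomplex of $\cF_W(C_\bullet(T_\cpt))$ whose stalks are $C_\bullet(Z_x\cap T_\cpt)$.

Let $O_S\subset\ft_\bR$ be the face of the dominant chamber on which exactly the simple roots in $S$ vanish. Let $V_S=\{y\in\ft_\bR:\alpha(y)>0\text{ for }\alpha\in S\}$. Then $\pi$ maps $O_S+\sqrt{-1}\,\overline V_S$ homeomorphically onto a locally closed set $\fc_S$. These sets partition $\fc$, and $\bigcup_{|S|\leq s}\fc_S$ is open. At a point $x$ of $O_S+\sqrt{-1}\,\overline V_S$ with imaginary part $y$, the system $\Phi_x$ has basis $\{\alpha\in S:\alpha(y)=0\}$. Therefore $\cC_j|_{\fc_S}$ is the direct sum, over the $j$-simplices $\sigma$, of the extensions by zero of $\bZ$ from
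\[
U_\sigma=\{\alpha(y)>0\text{ for all }\alpha\in S\text{ with }\sigma\not\subset\ker\alpha\}\subset\fc_S.
\]
If $\sigma\subset D_S$, then $U_\sigma$ has a closed half-line as a factor, and $H^*_c(U_\sigma)=0$. Otherwise $U_\sigma$ is the open cell $O_S+\sqrt{-1}\,V_S$. So $H^*_c(\fc_S,\cC_j)$ is $C_j(T_\cpt,D_S)$, placed in degree $2n-|S|$. Filtering by $|S|$, we find that $R\Gamma_c(\fc,\cC_\bullet)[2n]$ is quasi-isomorphic to the total complex of a double complex with terms $\mathsf K_{s,j}$.

It remains to compute the connecting maps. The open cells partition $\ft^{\mathrm{reg}}/W$, and the compactly supported cohomology $C_j(T_\cpt)$ of the cell in $\fc_S$ surjects onto $C_j(T_\cpt,D_S)$. So it suffices to compute the cellular coboundary on $\ft^{\mathrm{reg}}/W$ with local coefficients $C_j(T_\cpt)$. This is Salvetti's complex \cite{Salvetti,DS}. Explicitly, for $S'=S-\{\alpha\}$, the face $O_S+\sqrt{-1}\,V_{S'}$ of the cell indexed by $S'$ is cut by root hyperplanes into the cells $w^{-1}(O_S+\sqrt{-1}\,V_S)$, where $w\in W_S$ and $w(S')>0$. Such a $w$ fixes $O_S$, changes the orientation of the imaginary part by $\det(w)$, and carries the coefficient $c$ to $w^{-1}c$. Together with the incidence signs of the faces $O_S$, this gives \eqref{eq: differential}.
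\end{proof}

The first consequence of Theorem \ref{thm: main} is the sharp form of \cite[Theorem 1.1]{Jin}.

\begin{cor}
Let $G$ be simple and adjoint of rank $n$. Then $J_G$ is $\bF_p$-acyclic if and only if $p>n+1$ in type $A_n$, $p>2$ in types $B_n$ and $C_n$, $p\nmid n(n-1)$ in type $D_n$, $p>3$ in types $G_2,F_4,E_7$, and $p>5$ in types $E_6,E_8$. \qed
\end{cor}

In type $D$, Step 2 shows moreover that \eqref{eq: D} accounts for all the odd torsion, for every isogeny type. We also obtain the ring structure.

\begin{cor}
For any semisimple $G$, the ring $H^*(J_G,\bC)$ has a basis $\{e_\psi\}$, with $\deg e_\psi=2|S_\psi|$, such that $e_\psi e_{\psi'}=e_{\psi\psi'}$ if $S_\psi\cap S_{\psi'}=\emptyset$, and $e_\psi e_{\psi'}=0$ otherwise.
\end{cor}

\begin{proof}
Suppose first that $G$ is almost simple. Let $e_\psi$ span the $\psi$-part, with $e_1=1$. By \S\ref{subsec: Levi}, the sets $S_\psi$ and $S_{\psi'}$ meet whenever $\psi,\psi'\neq1$. Then $|S_{\psi\psi'}|\leq|S_\psi\cup S_{\psi'}|<|S_\psi|+|S_{\psi'}|$, so $e_\psi e_{\psi'}=0$. In general, apply the K\"unneth formula to $G_{sc}$ and take $\pi_1(G)$-invariants.
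\end{proof}

\section{A counterexample to the purity conjecture}

\subsection{Review of Coulomb branches}\label{subsec: BFN}
We need two results of Braverman--Finkelberg--Nakajima.
\begin{itemize}
\item[(a)] (\cite[Proposition 3.18]{BFN}) Let $1\to H\to\widetilde H\to T_F\to1$ be an exact sequence of connected reductive groups with $T_F$ a torus, and let $\mathbf N$ be a representation of $\widetilde H$. Then $\cM_C(H,\mathbf N)$ is the Hamiltonian reduction of $\cM_C(\widetilde H,\mathbf N)$ by the dual torus $T_F^\vee$. The moment map is the integrable system followed by the projection to $\mathrm{Lie}\,T_F$.
\item[(b)] (\cite[Theorem 3.1 and Remark 3.2]{BFN2}) The variety $\cM_C(GL_2\times GL_2,\mathrm{Hom}(\bC^2,\bC^2))$ is the space of based maps of degree $(2,2)$ from $\bP^1$ to the flag variety of $PGL_3$. The integrable system is the factorization map, and the torus dual to $\pi_1(GL_2\times GL_2)$ acts as the maximal torus of $PGL_3$.
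\end{itemize}
A based map as in (b) is a polynomial vector $(Q_1,P_1,R_1)$ together with a polynomial covector $(R_2,P_2,Q_2)$. Here the $Q_j$ are monic quadratic, the $P_j$ and $R_j$ have degree at most one,
\begin{equation}\label{eq: incidence}
Q_1R_2+P_1P_2+R_1Q_2=0,
\end{equation}
and neither triple has a common zero. The factorization map records $(Q_1,Q_2)$. An element $(t_1,t_2)$ of the torus scales $P_j$ by $t_j$ and both $R_j$ by $t_1t_2$. By (a), we obtain $\cM$ by setting $Q_1=z^2-u$, $Q_2=z^2-v$ and taking the affine quotient by this torus.

The next lemma rewrites these data as matrices. It is an elementary instance of the passage from rational maps to Nahm data (cf.\ \cite{NT}). Let $\cN\subset\mathfrak{sl}_2$ be the nilpotent cone, and put
\[
X_u=\begin{pmatrix}0&u\\1&0\end{pmatrix},\qquad X'_v=\begin{pmatrix}0&1\\v&0\end{pmatrix},\qquad K=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad\Delta=ad-bc .
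\]

\begin{lemma}\label{lem: model}
We have $\cM\cong\phi^{-1}(\cN)$, where
\[
\phi:PGL_2\times\bA^2\to\mathfrak{sl}_2,\qquad\phi(K,u,v)=X_u-KX'_vK^{-1}.
\]
Explicitly, $\cM$ is the hypersurface
\begin{equation}\label{eq: hypersurface}
a^2-vb^2-uc^2+uvd^2=(u+v)\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq: incidence} says that
\[
Q_1(z)R_2(w)+P_1(z)P_2(w)+R_1(z)Q_2(w)=(z-w)K(z,w)
\]
for a polynomial $K(z,w)=a+bw+cz+dzw$. The coefficients of $z^2$ and $w^2$ give $R_2(w)=c+dw$ and $R_1(z)=-(b+dz)$. What remains is the identity
\begin{equation}\label{eq: rank one}
(z-w)K=P_1\otimes P_2\quad\text{in }\ \bC[z]/Q_1\otimes\bC[w]/Q_2 .
\end{equation}
In the bases $\{1,z\}$ and $\{1,w\}$, its left side is the matrix $X_uK-KX'_v$.

We claim that $\Delta=0$ if and only if one of the triples has a common zero. A common zero $z_0$ of the first triple forces $K(z_0,w)=0$, so $\Delta=0$. The same holds for the second triple.

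Conversely, let $\Delta=0$. Let $U_1\subset(\bC[z]/Q_1)^*$ and $U_2\subset(\bC[w]/Q_2)^*$ be the left and right kernels of the tensor $K$. Both are nonzero. Applying $\ell_1\otimes\ell_2$ to \eqref{eq: rank one} gives $\ell_1(P_1)\ell_2(P_2)=0$ for all $\ell_j\in U_j$. By symmetry we may assume that $U_1$ annihilates $P_1$. Then \eqref{eq: rank one} shows that $U_1$ is stable under multiplication by $z$. So $U_1$ contains an eigenvector of $z$, which up to a scalar is evaluation at a root $z_0$ of $Q_1$. Thus $P_1(z_0)=0$ and $K(z_0,w)=0$, and the latter gives $R_1(z_0)=0$. This proves the claim.

The subtorus $\{(t,t^{-1})\}$ acts only on $(P_1,P_2)$, and its invariants are generated by the entries of $P_1\otimes P_2$. So the quotient by this subtorus is
\[
\{\det(X_uK-KX'_v)=0\}\subset GL_2\times\bA^2 .
\]
The remaining $\bC^\times$ scales $K$. Expanding the determinant gives \eqref{eq: hypersurface}.
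\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Coulomb}]
The matrices $X'_v$ form a Kostant slice, which is transverse to the adjoint orbits. Hence $\phi$ is smooth. So $\cM$ is locally isomorphic to $\bC^2\times\cN$, where $\cN=\bC^2/\pm1$, and it is a rational homology manifold of complex dimension $4$. The pull-back of $T^*\bP^1\to\cN$ is a crepant, hence symplectic, resolution.

Let $U=\{d\neq0\}$ and $D=\{d=0\}$ in $\cM$. On $U$, normalize $d=1$ and use $b,c,\Delta$ as coordinates on the group, so that $a=\Delta+bc$. Then \eqref{eq: hypersurface} becomes
\[
(u-b^2-\Delta)(v-c^2-\Delta)=\Delta(b-c)^2 .
\]
Thus $U\cong\bC^\times\times\bA^1\times\cN$. On $D$, normalize $c=1$. Then $b\neq0$, and \eqref{eq: hypersurface} becomes
\[
a^2=(b-1)(bv-u).
\]
In the coordinates $a$, $b-1$, $bv-u$ this is the cone $\cN$, in which $\{b=0\}$ is a closed copy of $\bA^1$. The coordinate $v$ is free. Thus $D\cong\bA^1\times(\cN-\bA^1)$. With rational coefficients, the nonzero compactly supported cohomology groups of the two pieces are
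\[
H^7_c(U)=\bQ(-3),\quad H^8_c(U)=\bQ(-4),\qquad H^5_c(D)=\bQ(-2),\quad H^6_c(D)=\bQ(-3).
\]
The connecting map $H^6_c(D)\to H^7_c(U)$ is dual to the residue map on $H^1(U)$ along the irreducible divisor $D$. It is nonzero, because the unit $\Delta/d^2$ on $U$ has a pole along $D$. So $H^*_c(\cM)$ consists of $\bQ(-2)$ in degree $5$ and $\bQ(-4)$ in degree $8$. Poincar\'e duality gives the stated cohomology.

Finally, a resolution $\widetilde\cM\to\cM$ is a proper map of degree one between oriented rational homology manifolds. By the projection formula, pull-back is injective on rational cohomology. It is a morphism of mixed Hodge structures, so $H^3(\widetilde\cM,\bQ)$ contains $\bQ(-2)$.
\end{proof}

\begin{remark}
Rank two is the smallest possible. By \cite[Lemma 6.9]{BFN}, a Coulomb branch for $SL_2$ or $PGL_2$ is isomorphic to $J_{PGL_2}$, to $J_{SL_2}$, or to a surface $\xi^2=\delta\eta^2-\delta^{N-1}$ with $N\geq2$. The first two have pure cohomology. The others are contractible and have only Du Val singularities, so they and their resolutions have pure cohomology as well.
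\end{remark}

\begin{remark}
For symplectic resolutions, the conjecture also fails with a simple gauge group. Let $A=\bC\times\bC^\times$. By \cite[Proposition 6.14]{BFN}, $\cM_C(PGL_3,\mathfrak{pgl}_3)$ is the fiber over the identity of the sum map $\mathrm{Sym}^3A\to A$. The corresponding fiber of $\mathrm{Hilb}^3A\to A$ is a symplectic resolution. Over a general point of the surface of cycles $2[x]+[-2x]$, its fiber is $\bP^1$, and this surface is the bijective image of $A$ under a finite map. The decomposition theorem, as applied to generalized Kummer varieties in \cite{GS}, shows that $H^1(A,\bQ)(-1)=\bQ(-2)$ is a summand of $H^3$ of the resolution.
\end{remark}

\end{document}
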